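\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\symdif}{\,\triangle\,}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}

\begin{document}

\title{The flip diameter of multipseudotriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-pseudotriangulations of a set of $n$ points in the plane are a common generalization of pointed pseudotriangulations and of $k$-triangulations of a convex polygon. Pilaud \& Pocchiola, who introduced them, bounded the diameter of their flip graph by $O(n^2)$ and asked for its asymptotic behavior.

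We prove that this diameter is at most $24k^2n\log_2(n/k)$, for every point set and more generally for every pseudoline arrangement. We also show that the order $n\log n$ is attained for each fixed $k$.

Both bounds come from Pilaud \& Santos' decomposition of the brick polytope of a sorting network into a Minkowski sum of matroid polytopes. For the networks which support $k$-pseudotriangulations, we identify these matroids as lattice path matroids confined to a strip of height $k$.

\medskip
\noindent
{\sc keywords.}
flip graphs $\cdot$ diameter $\cdot$ multipseudotriangulations $\cdot$ sorting networks $\cdot$ brick polytopes $\cdot$ lattice path matroids
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

How many flips are needed to transform one geometric structure into another? The model for this question is the flip graph on the triangulations of a convex $n$-gon. Its diameter is $2n-10$, as proved by Sleator, Tarjan \& Thurston for large $n$~\cite{STT} and by Pournin for all $n>12$~\cite{Pournin}. Good upper bounds are also known for two generalizations of triangulations:
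\begin{enumerate}[(i)]
\item A \emph{pointed pseudotriangulation} of $n$ points in general position is a maximal crossing-free set of segments in which every point has an incident angle larger than $\pi$~\cite{RSS}. Bereg proved that any two of them are related by $O(n\log n)$ flips~\cite{Bereg}. The same bound had been obtained by Aichholzer, Aurenhammer, Brass \& Krasser when non-pointed intermediate steps are allowed~\cite{AABK}.
\item A \emph{$k$-triangulation} of a convex $n$-gon is a maximal set of diagonals among which no $k+1$ pairwise cross. Nakamigawa proved that any two of them are related by at most $2kn$ flips~\cite{Nakamigawa}.
\end{enumerate}

In~\cite{PP}, Pilaud \& Pocchiola merged these two families into the \emph{$k$-pseudotriangulations} of a point set. The first family is the case $k=1$ and the second is the case of convex position. They proved that the flip graph on $k$-pseudotriangulations is connected, noted that its diameter is at most quadratic in $n$, and asked for its asymptotic value~\cite[Section~7]{PP}. To our knowledge, the quadratic bound has not been improved for any $k\ge2$. The difficulty is that, for $k\ge2$, these objects are not planar subdivisions, and they are defined only through their dual pseudoline arrangements. They are indeed the facets of a link in a complex of multitriangulations, but the parameters of that complex are too large for Nakamigawa's bound to help~\cite[Proposition~5.6]{PS}.

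In this paper, we answer the question of Pilaud \& Pocchiola for every fixed $k$: the largest diameter of the flip graph on the $k$-pseudotriangulations of $n$ points is $\Theta(n\log n)$. The upper bound is $24k^2n\log_2(n/k)$, and it also holds for non-stretchable pseudoline arrangements. Our concern is the case $k\ge2$, although the proofs do not need this assumption.

Our tool is the \emph{brick polytope} of Pilaud \& Santos~\cite{PS}, recalled in Section~\ref{sec:definitions}. It is a Minkowski sum of matroid polytopes, one for each brick of a sorting network, and its cone at the vector of an arrangement is generated by the flips of that arrangement. Thus, an arrangement which no flip improves for a linear function is optimal in all these matroids at once. In Section~\ref{sec:summands}, we determine the matroids for the networks which support $k$-pseudotriangulations. Their bases are the lattice paths in a strip of height $k$.

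Section~\ref{sec:upper} contains the upper bound. We show that $6k-3$ consecutive pseudolines, pushed up or down in a suitable pattern, prevent all these lattice paths from being shifted across them. This cuts the arrangement into two independent halves, on which we recurse. Section~\ref{sec:lower} contains the lower bound. There, we use the bounded height of the strips to design configurations of $8k+5$ points inside which any flip sequence between two given arrangements must create an edge.

Several ingredients are borrowed. Halving is the strategy of~\cite{AABK,Bereg} for $k=1$, where the cut is made in the plane. Lattice path matroids are due to Bonin, de Mier \& Noy~\cite{BMN}. For triangulations of a convex polygon, the summands of the brick polytope were already understood~\cite{PS,PPR}. Our proof of the general case erases the levels one at a time, in the spirit of the iterated pseudotriangulations of~\cite[Section~5]{PP}. Finally, the point sets of Section~\ref{sec:lower} are modeled on the bit-reversal sets used by Wilber for binary search trees~\cite{Wilber} and by Ackerman \emph{et al.} for rectangulations~\cite{Ackerman}.

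%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sorting networks and their kernels}\label{sec:definitions}

\subsection{Arrangements and flips}

We follow the terminology of~\cite{PP,PS}. A \emph{network} $\cN$ consists of $n$ horizontal \emph{levels}, numbered upwards, and of vertical \emph{commutators}, each of which connects two consecutive levels. We assume that the commutators have distinct abscissas. The bounded cells of $\cN$ are its \emph{bricks}.

Declare each commutator to be either a \emph{crossing} or a \emph{contact}. This defines $n$ curves running from left to right, which exchange their levels at the crossings and keep them at the contacts. If any two curves cross exactly once, they are called \emph{pseudolines} and form an \emph{arrangement} supported by $\cN$. Each pseudoline is labeled by the level where it starts. The network is \emph{sorting} if it supports an arrangement.

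To \emph{flip} a contact between two pseudolines $x$ and $y$ is to turn it into a crossing and to turn the former crossing of $x$ and $y$ into a contact. This exchanges the portions of $x$ and $y$ located between these two commutators, and changes nothing else. The arrangements supported by $\cN$ and their flips form the \emph{flip graph} $G(\cN)$, which is connected~\cite{PP}.

\subsection{The brick polytope}

For an arrangement $\Lambda$ and a brick $b$, let $\omega(\Lambda,b)$ be the set of labels of the pseudolines of $\Lambda$ which pass above $b$. We identify this set with its characteristic vector, and we set $\omega(\Lambda) := \sum_b \omega(\Lambda,b)$. As $\Lambda$ varies, the convex hull of the vectors $\omega(\Lambda)$ is the \emph{brick polytope} $\Omega(\cN)$, and that of the vectors $\omega(\Lambda,b)$ is denoted by $\Omega(\cN,b)$.

\begin{theorem}[{\cite[Theorem~3.13, Propositions~3.17 and~3.29]{PS}}]\label{theo:PS}
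Let $\cN$ be a sorting network.
\begin{enumerate}[(i)]
\item The cone of $\Omega(\cN)$ at $\omega(\Lambda)$ is generated by the vectors $e_y-e_x$, over all contacts of $\Lambda$ with upper pseudoline $x$ and lower pseudoline $y$.
\item Each vertex of $\Omega(\cN)$ equals $\omega(\Lambda)$ for exactly one arrangement $\Lambda$.
\item The polytope $\Omega(\cN)$ is the Minkowski sum of the polytopes $\Omega(\cN,b)$.
\end{enumerate}
\end{theorem}

The first two statements are given in~\cite{PS} for irreducible networks, and pass to all sorting networks by the product decomposition of~\cite[Proposition~3.7]{PS}.

Let $f$ be a real function on the labels, extended additively to sets of labels. We say that $\Lambda$ is \emph{$f$-sorted} if $f(x)\ge f(y)$ for each contact of $\Lambda$ with upper pseudoline $x$ and lower pseudoline $y$.

\begin{corollary}\label{coro:sorted}
If $\Lambda$ is $f$-sorted, then $f(\omega(\Lambda,b))\ge f(\omega(\Lambda',b))$ for every brick $b$ and every arrangement $\Lambda'$. If $f$ is injective, then at most one arrangement is $f$-sorted.
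\end{corollary}

\begin{proof}
By Theorem~\ref{theo:PS}(i), the vector $\omega(\Lambda)$ maximizes $f$ on $\Omega(\cN)$. By~(iii), this maximum is the sum of the maxima of $f$ on the polytopes $\Omega(\cN,b)$, so that each term $\omega(\Lambda,b)$ is optimal. If $f$ is injective, it is negative on all generators of the cone. Then $\omega(\Lambda)$ is the only maximizer of $f$, hence a vertex, and (ii) applies.
\end{proof}

\subsection{Multipseudotriangulations}

A sorting network $\cN$ with $n$ levels is \emph{reduced} if it has $\binom n2$ commutators. It then supports a single arrangement, which has no contact. To avoid confusion, the pseudolines of this arrangement are called the \emph{lines} of $\cN$.

Let $k\ge1$ and $n>2k$. The \emph{$k$-kernel} $\cN^k$ is what remains of $\cN$ after erasing the $k$ lowest levels, the $k$ highest levels, and the commutators which touch them. A \emph{$k$-pseudotriangulation} of $\cN$ is an arrangement supported by $\cN^k$~\cite{PP}. We keep the numbering of the levels of $\cN$, so that its pseudolines are labeled by
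$$X := \{k+1,\dots,n-k\}.$$
Its number of contacts is at most $\binom n2-\binom{n-2k}2<2kn$.

Let $\cP$ be a generic set of $n$ points in the plane. The dual of the point $(x,y)$ is the graph of the function $t\mapsto y-tx$. The duals of two points cross at the slope of the segment which joins them. Replacing these crossings by commutators yields a reduced network $\cN_\cP$, whose lines are the points of $\cP$ and whose commutators are the segments between them. The $k$-pseudotriangulations of $\cP$ are those of $\cN_\cP$. When $k=1$, their sets of contacts are exactly the sets of internal edges of the pointed pseudotriangulations of $\cP$~\cite[Section~3]{PP}.

\begin{example}[Points on a parabola]
If $\cP$ lies on the parabola $y=x^2$, its $k$-pseudotriangulations correspond to the $k$-triangulations of the $n$-gon~\cite[Section~3]{PP}. In this network, the lines below any given brick form an interval of $\{2,\dots,n-1\}$.
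\end{example}

\begin{question}[{\cite[Section~7]{PP}}]\label{qu:diameter}
How does the diameter of $G(\cN^k)$ grow?
\end{question}

The following answer combines Theorems~\ref{theo:upper} and~\ref{theo:lower}.

\begin{theorem}\label{theo:main}
For every fixed $k$, the maximum diameter of $G(\cN^k)$ over all reduced networks $\cN$ with $n$ levels is $\Theta(n\log n)$. The same holds for the maximum over all generic sets of $n$ points in the plane.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Minkowski summands of a kernel}\label{sec:summands}

In this section, we describe the polytopes $\Omega(\cN^k,b)$ for a reduced network $\cN$. We first show that the pseudolines of a $k$-pseudotriangulation cannot be distributed very differently from the lines of $\cN$. We then show that, at a single brick, this is the only constraint.

\subsection{The defect}

For a permutation $\sigma$ of $[n]$ and $0\le j,j'\le n$, let $r_\sigma(j,j')$ be the number of $i>j$ such that $\sigma(i)>j'$. The next lemma restates the subword property and the rank criterion for the Bruhat order~\cite[Theorems~2.2.2 and~2.1.5]{BB}.

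\begin{lemma}\label{lem:Bruhat}
Consider a network in which no two curves cross twice when all commutators are crossings. Let $\pi$ be the permutation which maps the initial level of each of these curves to its final level.
\begin{enumerate}[(i)]
\item The permutation $\sigma$ defined in the same way by any other choice of crossings and contacts satisfies $r_\sigma\ge r_\pi$.
\item Every permutation $\sigma$ with $r_\sigma\ge r_\pi$ arises from a choice in which no two curves cross twice.
\end{enumerate}
\end{lemma}

A \emph{position} is a pair $b=(t,j)$, where $t$ is an abscissa without commutator. It stands for the place at abscissa $t$ which has exactly $j$ levels below it. It is \emph{in the kernel} if $k\le j\le n-k$. Each brick of $\cN^k$ contains such positions. For a position $b$ in the kernel, let $\beta(b)$ be the set of lines of $\cN$ above $b$, and let $\omega(\Lambda,b)$ be the set of pseudolines of a $k$-pseudotriangulation $\Lambda$ above $b$. These sets have $n-j$ and $n-j-k$ elements respectively.

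\begin{definition}\label{def:defect}
The \emph{defect} of $\Lambda$ between two positions $b$ and $b'$ in the kernel is
$$\delta_\Lambda(b,b') := k+|\omega(\Lambda,b)\cap\omega(\Lambda,b')|-|\beta(b)\cap\beta(b')|.$$
\end{definition}

Abbreviate these four sets to $\omega,\omega',\beta,\beta'$. Since $|\beta|-|\omega|=|\beta'|-|\omega'|=k$, we have
\begin{equation}\label{eq:defect}
\begin{aligned}
\delta_\Lambda(b,b') &= |\beta\ssm\beta'|-|\omega\ssm\omega'| = |\beta'\ssm\beta|-|\omega'\ssm\omega| \\
&= \tfrac12\big(|\beta\symdif\beta'|-|\omega\symdif\omega'|\big).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:defect}
All defects of a $k$-pseudotriangulation lie between $0$ and $k$.
\end{proposition}

\begin{proof}
Let $b=(t,j)$ and $b'=(t',j')$ with $t\le t'$. Extend $\Lambda$ to $\cN$ by declaring all erased commutators to be contacts. This adds $2k$ horizontal curves. Apply Lemma~\ref{lem:Bruhat}(i) to the part of $\cN$ between $t$ and $t'$, and evaluate at $(j,j')$. We obtain $k+|\omega\cap\omega'|\ge|\beta\cap\beta'|$, which is the lower bound.

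For the upper bound, form a network from the part of $\cN$ to the right of $t'$, followed by an upside-down copy of the part of $\cN$ to the left of $t$. The line $x$ ends at level $n+1-x$, so it continues into its own upside-down copy. Hence no two lines cross twice in this network. Each pseudoline of $\Lambda$ also continues into its own copy, while the $2k$ additional curves remain horizontal. A line or a pseudoline ends above level $n-j$ in the new network if and only if it passes below $b$ in $\cN$. Evaluating Lemma~\ref{lem:Bruhat}(i) at $(j',n-j)$ thus gives $k+|\omega'\ssm\omega|\ge|\beta'\ssm\beta|$, and we conclude by~\eqref{eq:defect}.
\end{proof}

\subsection{Erasing levels}

For a set $A$ of positive integers, we write $A[i] := |A\cap\{1,\dots,i\}|$. We say that $A'\subseteq[m-1]$ \emph{interlaces} $A\subseteq[m]$ if $|A'|=|A|-1$ and
$$A[i+1]-1\le A'[i]\le A[i] \qquad\text{for all } 0\le i\le m-1.$$
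Equivalently, their elements satisfy $a_1\le a'_1<a_2\le a'_2<\cdots<a_{|A|}$. The next proof uses a knockout tournament in which each match records its loser, as in~\cite[Section~5.4.1]{Knuth}.

\begin{lemma}\label{lem:oneLevel}
Consider a reduced network with $m\ge2$ levels, and let $A$ be the set of its lines above a position $(t,j)$ with $j<m$. If $A'$ interlaces $A$, then the network obtained by erasing the top level supports an arrangement whose set of pseudolines above $(t,j)$ is $A'$.
\end{lemma}

\begin{proof}
Consider a plane binary tree with leaves $1,\dots,m$ from left to right. Label each internal node by the last leaf $g\in[m-1]$ of its left subtree. The lowest common ancestor of two leaves $a<\bar a$ has its label in $\{a,\dots,\bar a-1\}$, and is an ancestor of all other nodes with a label in this range. We choose the tree so that all ancestors of the nodes of $A'$ belong to $A'$, by splitting $[m]$ at the elements of $A'$ first. Then $A'$ is the set of lowest common ancestors of consecutive elements of $A$.

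Let $h(x)$ be the level of the line $x$ at abscissa $t$. For an internal node $g$, take the maximum of $h$ on each of its two subtrees, and let $\tau(g)$ be the smaller of these two numbers. Each value other than $m$ loses exactly one such comparison, so $\tau$ is a permutation of $[m-1]$. For $0\le\ell<m$, set
$$A_\ell := \set{x\in[m]}{h(x)>\ell} \qquad\text{and}\qquad A'_\ell := \set{g\in[m-1]}{\tau(g)>\ell}.$$
A node belongs to $A'_\ell$ if and only if both of its subtrees meet $A_\ell$, that is, if and only if it is the lowest common ancestor of two consecutive elements of $A_\ell$. Therefore $A'_\ell$ interlaces $A_\ell$ for all $\ell$, and $A'_j=A'$.

We now apply Lemma~\ref{lem:Bruhat}(ii) on both sides of $t$. On the left, $\pi=h$, and we let $\sigma$ send $g$ to $\tau(g)$ and fix $m$. For $0\le i,\ell<m$,
$$r_\sigma(i,\ell)=m-\ell-A'_\ell[i]\ge m-\ell-A_\ell[i]=r_\pi(i,\ell).$$
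On the right, $\pi$ sends $h(x)$ to $m+1-x$, and we let $\sigma$ send $\tau(g)$ to $m-g$ and fix $m$. For $0\le i,\ell<m$,
$$r_\sigma(\ell,i)=1+A'_\ell[m-i-1]\ge A_\ell[m-i]=r_\pi(\ell,i).$$
Both permutations $\sigma$ are thus realized without double crossing. On each side, the curve which starts at level $m$ ends there, so it crosses no other curve and runs along the top level. Any two other curves cross at most once on each side, and an odd number of times in total since their order is reversed. They form the desired arrangement.
\end{proof}

In particular, erasing the top or the bottom level of a sorting network leaves a sorting network: delete the contacts of an arrangement, apply the lemma, and restore the deleted commutators as contacts. We now iterate this operation while keeping track of one position.

\begin{lemma}\label{lem:manyLevels}
Let $\cN$ be a reduced network with $n=m+p+q$ levels, where $m\ge1$ and $p,q\ge0$. Let $A$ be the set of its lines above a position $b=(t,j)$ with $q\le j\le n-p$. Let $C\subseteq[m]$ satisfy $|C|=|A|-p$ and
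$$A[i+p]-p\le C[i]\le A[i+q] \qquad\text{for all } 0\le i\le m.$$
Then the network obtained by erasing the $p$ highest and the $q$ lowest levels supports an arrangement, labeled by $[m]$, whose set of pseudolines above $b$ is $C$.
\end{lemma}

\begin{proof}
We use induction on $p+q$. If $p=q=0$, then $C=A$. Turning the network upside down exchanges $p$ with $q$, replaces $A$ by $\set{n+1-x}{x\in[n]\ssm A}$ and $C$ by $\set{m+1-x}{x\in[m]\ssm C}$, and exchanges the two inequalities. We can thus assume that $p\ge1$. Set
$$D[i] := \max\big(C[i],\,A[i+p-1]-p+1\big) \text{ for } 0\le i\le m, \qquad D[m+1] := |A|-p+1.$$
This sequence starts at $0$ and its increments are $0$ or $1$. For the last increment, note that $|A|-p=C[m]\le D[m]\le|A|-p+1$. Hence it defines a subset $D$ of $[m+1]$.

The set $D$ satisfies the hypothesis for $(p-1,q)$. The lower bounds are clear. For $i\le m$, the upper bound follows from $A[i+p-1]-p+1\le A[i]\le A[i+q]$. For $i=m+1$, it reads $|A|-p+1\le A[n-p+1]$, which is true. By induction, $D$ is the set of pseudolines above $b$ in an arrangement on $m+1$ levels. Deleting the contacts of this arrangement gives a reduced network.

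Moreover, $C$ interlaces $D$. Indeed $C[i]\le D[i]$ and $D[m+1]-1=C[m]$, while for $i<m$ we have $D[i+1]-1=\max(C[i+1]-1,\,A[i+p]-p)\le C[i]$. We apply Lemma~\ref{lem:oneLevel}, and restore the deleted commutators of the remaining levels as contacts.
\end{proof}

\subsection{Lattice path matroids}

We can now describe the summands.

\begin{theorem}\label{theo:latticePaths}
Let $\cN$ be a reduced network and let $b$ be a position in its $k$-kernel. A subset $B$ of $X$ equals $\omega(\Lambda,b)$ for some $k$-pseudotriangulation $\Lambda$ if and only if $|B|=|\beta(b)|-k$ and
$$0\le\beta(b)[i]-B[i]\le k \qquad\text{for all } k\le i\le n-k.$$
\end{theorem}

\begin{proof}
Let $b_i$ be a position to the left of all commutators, with $i$ levels below it. If $B=\omega(\Lambda,b)$, then $\beta(b)[i]-B[i]=\delta_\Lambda(b,b_i)$ by~\eqref{eq:defect}. The condition is thus necessary by Proposition~\ref{prop:defect}. It is sufficient by Lemma~\ref{lem:manyLevels}, applied with $p=q=k$ and $C=\set{x-k}{x\in B}$.
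\end{proof}

We call these sets $B$ the \emph{bases} at $b$. The theorem says that, for a brick $b$, the summand $\Omega(\cN^k,b)$ is the polytope of a lattice path matroid~\cite{BMN}: the path $i\mapsto B[i]$ moves freely in the strip of height $k$ below the path $i\mapsto\beta(b)[i]$.

\begin{example}[Points on a parabola, continued]
Let $k=1$ and let $J$ be the interval of lines below a brick $b$. The bases at $b$ are the sets $(X\ssm J)\cup\{z\}$ for $z\in J$. We recover the decomposition of Loday's associahedron into simplices indexed by intervals, as in~\cite[Section~4]{PS}.
\end{example}

We will use the theorem through the following exchange property. We write $B-y+x$ for $(B\ssm\{y\})\cup\{x\}$.

\begin{corollary}\label{coro:exchange}
Let $x<y$ with $x\notin B$ and $y\in B$, and assume that $B$ and $B-y+x$ are both bases at $b$.
\begin{enumerate}[(i)]
\item For every interval $W$ strictly between $x$ and $y$, the numbers $|B\cap W|$ and $|\beta(b)\cap W|$ differ by at most $k-1$.
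\item Let $x<z<y$. If $z\notin B$, then $B-y+z$ is a basis at $b$. If $z\in B$, then $B-z+x$ is a basis at $b$.
\end{enumerate}
\end{corollary}

\begin{proof}
Replacing $y$ by $x$ decreases $\beta(b)[i]-B[i]$ by one for all $x\le i<y$. In this range, these numbers therefore lie between $1$ and $k$. The difference in~(i) is the difference of two of them. Each exchange in~(ii) decreases some of them by one and affects no other $i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Short flip sequences}\label{sec:upper}

We construct a vertex of the brick polytope $\Omega(\cN^k)$ whose arrangement is close to all $k$-pseudotriangulations. We reach it by optimizing one coordinate at a time, in an order which splits the remaining pseudolines into independent groups.

\subsection{Pushing a pseudoline}

For a set $I$ of labels, let $d_I$ denote the number of contacts between two pseudolines of $I$. A flip between two pseudolines of $I$ preserves all other pseudolines, as well as the union of the pseudolines of $I$ along the levels. Hence it preserves $d_I$. For each $z\notin I$, it also preserves the set of contacts between $z$ and $I$, and the side of $z$ on which each of them lies.

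\begin{lemma}\label{lem:push}
Let $x\in I$. After at most $d_I$ flips between $x$ and other pseudolines of $I$, we can ensure that $x$ is the upper pseudoline of all its contacts with $I$. The same holds with ``lower'' in place of ``upper''.
\end{lemma}

\begin{proof}
As long as there is a contact with lower pseudoline $x$ and upper pseudoline $y\in I$, we flip it. Since $y$ is above $x$ between this contact and their crossing, the pseudoline $x$ rises there and stays in place elsewhere.

Count the contacts between two pseudolines of $I$ whose lower endpoint is on or above $x$. The flipped contact was counted. The new contact is not, since $x$ passes through its upper endpoint. Any other contact which is counted after the flip was counted before it, because $x$ only rises. The count thus decreases at each flip, and it starts at no more than $d_I$. The second statement is symmetric.
\end{proof}

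We say that we \emph{push $x$ up}, respectively \emph{down}, \emph{among $I$}.

\subsection{Barriers}

The following patterns will tell us which pseudolines to push, and in which direction. They only depend on the lines of $\cN$.

\begin{definition}
A \emph{barrier} is an interval $W\subseteq X$ of $6k-3$ labels, divided into three consecutive \emph{blocks} $W_1,W_2,W_3$ of $2k-1$ labels, with a sign on each block. We require that for every brick $b$ of $\cN^k$, either some positive block has at least $k$ lines below $b$, or some negative block has at least $k$ lines above $b$.
\end{definition}

\begin{lemma}\label{lem:barrier}
Every interval of $6k-3$ labels of $X$ is a barrier for the signs $(+,-,+)$ or for the signs $(-,+,-)$.
\end{lemma}

\begin{proof}
Assume that the first choice fails at a brick $b$ and the second at a brick $b'$. Then each of $W_1$ and $W_3$ has at least $k$ lines above $b$ and at least $k$ lines below $b'$, while $W_2$ has at least $k$ lines below $b$ and at least $k$ lines above $b'$. As the blocks have $2k-1$ elements, there are $x\in W_1$ and $z\in W_3$ above $b$ and below $b'$, and there is $y\in W_2$ below $b$ and above $b'$.

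The line $y$ starts above $x$ and below $z$. At $b$, it has thus crossed $x$ but not $z$. At $b'$, it has crossed $z$ but not $x$. This is impossible.
\end{proof}

\begin{example}[Points on a parabola, continued]
Here the signs $(-,+,-)$ always work. If $W_1$ and $W_3$ both have a line below $b$, then all lines of $W_2$ are below $b$.
\end{example}

The next statement turns the optimality of an arrangement in all Minkowski summands into the absence of certain contacts.

\begin{proposition}\label{prop:separation}
Let $W$ be a barrier, and let $f:X\to\R$ be positive on its positive blocks and negative on its negative blocks. Let $x<\min W$ and $y>\max W$ be such that $f(x)=f(y)=0$. Then the pseudolines $x$ and $y$ have no contact in any $f$-sorted $k$-pseudotriangulation.
\end{proposition}

\begin{proof}
Assume that $x$ and $y$ have a contact in an $f$-sorted $k$-pseudotriangulation $\Lambda$, and let $\Lambda'$ be obtained by flipping it. Let $b$ be a brick enclosed by $x$ and $y$ between this contact and their crossing. The bases $\omega(\Lambda,b)$ and $\omega(\Lambda',b)$ are, in some order, $B$ and $B-y+x$ with $x\notin B$ and $y\in B$. Since $f$ takes the same value on both, Corollary~\ref{coro:sorted} shows that $B$ maximizes $f$ among all bases at $b$.

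Suppose that a positive block has at least $k$ lines below $b$. By Corollary~\ref{coro:exchange}, this block contains a label $z\notin B$, and $B-y+z$ is a basis. Its value is $f(B)+f(z)>f(B)$, a contradiction. Otherwise, a negative block has at least $k$ lines above $b$. It then contains a label $z\in B$, and $B-z+x$ is a basis of value $f(B)-f(z)>f(B)$, again a contradiction.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{theo:upper}
For every reduced network $\cN$ with $n>2k$ levels, the diameter of $G(\cN^k)$ is at most $24k^2n\log_2(n/k)$.
\end{theorem}

\begin{proof}
Set $m := n-2k$ and $w := 6k-3$. We first order and sign the labels, in a way which only depends on $\cN$. We proceed in rounds and maintain a family of \emph{current} intervals, which initially consists of $X$ alone. In each round, we treat every current interval $I$ as follows.
\begin{itemize}
\item If $|I|<w$, we select all its labels with the sign $+$, and we discard $I$.
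\item Otherwise, we select $w$ consecutive labels in the middle of $I$ and sign them as a barrier, using Lemma~\ref{lem:barrier}. We replace $I$ by the two intervals left on either side of the barrier, omitting those which are empty.
\end{itemize}
Each new interval has at most $(|I|-w+1)/2$ elements, so the quantity $|I|+w-1$ is at least halved. If there is a $\rho$\textsuperscript{th} round, then $2^{\rho-1}w\le m+w-1$. Since $w\ge3k$, this gives $2^\rho\le2+2m/(3k)\le n/k$. There are thus at most $\log_2(n/k)$ rounds.

List the labels as $x_1,\dots,x_m$, round after round, and let $\varepsilon_1,\dots,\varepsilon_m$ be their signs. For $0\le s\le m$, define $f_s:X\to\R$ by
$$f_s(x_r) := \begin{cases} \varepsilon_r\,(m+1-r) & \text{if } r\le s,\\ 0 & \text{if } r>s. \end{cases}$$
Start from any $k$-pseudotriangulation $\Lambda_0$. Obtain $\Lambda_s$ from $\Lambda_{s-1}$ by pushing $x_s$ among $\{x_s,\dots,x_m\}$, up if $\varepsilon_s$ is positive and down otherwise.

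We claim that $\Lambda_s$ is $f_s$-sorted. Consider a contact between $x_r$ and $x_{r'}$ with $r<r'$. If $r>s$, both values of $f_s$ vanish. If $r\le s$, then $x_r$ is the upper pseudoline of this contact exactly when $\varepsilon_r$ is positive. Indeed, this held for all contacts between $x_r$ and $\{x_{r+1},\dots,x_m\}$ after step $r$, and all later flips took place inside the latter set. Since $|f_s(x_r)|>|f_s(x_{r'})|$, the claim follows. As $f_m$ is injective, Corollary~\ref{coro:sorted} shows that $\Lambda_m$ does not depend on $\Lambda_0$.

It remains to count the flips. At the beginning of a round, the labels which have not been pushed are those of the current intervals. Any two current intervals are separated by a barrier which has been pushed completely. By Proposition~\ref{prop:separation}, there is no contact between two distinct current intervals. Flips inside a current interval preserve this property and the numbers $d_I$, so all flips of the round take place inside current intervals. In each current interval $I$, we push at most $w$ pseudolines, and each push takes at most $d_I$ flips by Lemma~\ref{lem:push}. Since $\sum_I d_I<2kn$, the round takes at most $12k^2n$ flips.

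Every $k$-pseudotriangulation is therefore within $12k^2n\log_2(n/k)$ flips of $\Lambda_m$.
\end{proof}

\begin{remark}
The graph of $\Omega(\cN^k)$ is in general a proper subgraph of $G(\cN^k)$~\cite{PS}, and the vectors of our intermediate arrangements need not be vertices. The proof relies on the fact that Theorem~\ref{theo:PS}(i) describes the cone at the vector of every arrangement.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Long flip sequences}\label{sec:lower}

We now show that the logarithmic factor in Theorem~\ref{theo:upper} is needed for every $k$. We find small sets of lines near which the defect cannot change unless a contact appears between two of them. We then build point sets which contain many such sets.

\subsection{Settled lines}

Fix two abscissas $t<t'$ without commutator, and a line $p$ of $\cN$ which lies on a level of $\cN^k$ at both of them. We say that $p$ is \emph{settled} in a $k$-pseudotriangulation $\Lambda$ if the same pseudoline $z$ of $\Lambda$ runs along $p$ at $t$ and at $t'$. This pseudoline may leave $p$ in between.

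Let $b$ be one of the two positions adjacent to $p$ at $t$, and let $b'$ be one of the two positions adjacent to $p$ at $t'$. If $p$ is settled, the four defects $\delta_\Lambda(b,b')$ are equal. Indeed, moving $b$ down across $p$ adds $p$ to $\beta(b)$ and $z$ to $\omega(\Lambda,b)$, and $p\in\beta(b')$ if and only if $z\in\omega(\Lambda,b')$. The same applies to $b'$. We denote this common value by $\delta_\Lambda(p)$.

\begin{lemma}\label{lem:invariant}
If $\Lambda$ and $\Lambda'$ are related by a flip and $p$ is settled in both of them, then $\delta_\Lambda(p)=\delta_{\Lambda'}(p)$.
\end{lemma}

\begin{proof}
The flip involves two pseudolines $x,y$ and two commutators. It exchanges $x$ and $y$ in the sets $\omega(\Lambda,\cdot)$ at the abscissas between these two commutators, and preserves all other such sets. For $|\omega(\Lambda,b)\cap\omega(\Lambda,b')|$ to change, exactly one of $t$ and $t'$ must lie between the two commutators, and each of $b$ and $b'$ must separate $x$ from $y$.

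If $\delta_\Lambda(p)\ne\delta_{\Lambda'}(p)$, this happens for all four pairs $(b,b')$. The pseudoline $z$ of $\Lambda$ which runs along $p$ is then strictly between $x$ and $y$, both at $t$ and at $t'$. It is not between them at the two commutators, where $x$ and $y$ occupy consecutive levels. Since $t$ and $t'$ alternate with the two commutators, $z$ has at least three crossings with $x$ and $y$. But it has only two.
\end{proof}

\begin{lemma}\label{lem:positive}
If $p$ is settled in $\Lambda$, and if $\Lambda$ has a contact at a commutator traversed by $p$ between $t$ and $t'$, then $\delta_\Lambda(p)\ge1$.
\end{lemma}

\begin{proof}
Let $q$ be the line which crosses $p$ at this commutator. Let $c$ and $c'$ be the positions between its two levels, immediately to its left and to its right. Then $\omega(\Lambda,c)=\omega(\Lambda,c')$ and $\beta(c)\symdif\beta(c')=\{p,q\}$.

Choose $b$ on the same side of $p$ as $c$, and $b'$ on the same side of $p$ as $c'$. The set $\beta(b)\symdif\beta(c)$ consists of the lines which cross $p$ between $t$ and the commutator, and $\beta(c')\symdif\beta(b')$ of those which cross $p$ between the commutator and $t'$. These two sets and $\{p,q\}$ are pairwise disjoint. Since defects are nonnegative, we obtain
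\begin{align*}
|\omega(\Lambda,b)\symdif\omega(\Lambda,b')|
&\le |\omega(\Lambda,b)\symdif\omega(\Lambda,c)|+|\omega(\Lambda,c')\symdif\omega(\Lambda,b')| \\
&\le |\beta(b)\symdif\beta(c)|+|\beta(c')\symdif\beta(b')| = |\beta(b)\symdif\beta(b')|-2.
\end{align*}
We conclude by~\eqref{eq:defect}.
\end{proof}

\subsection{Traps}

\begin{definition}\label{def:trap}
A \emph{trap} consists of four abscissas $t_1<t_2<t_3<t_4$ without commutator, and of $8k+5$ lines of $\cN$, divided into a \emph{center} $p$ and four sets $K,L,K',L'$ of $2k+1$ lines. We require that, over each of the ranges $[t_1,t_2]$ and $[t_3,t_4]$, these lines occupy a fixed set of consecutive levels of $\cN^k$, and that their order from bottom to top is
$$\begin{array}{ll}
K,\ L,\ p,\ L',\ K' & \text{at } t_1,\\
L',\ K',\ p,\ K,\ L & \text{at } t_2 \text{ and at } t_3,\\
K',\ L',\ p,\ L,\ K & \text{at } t_4.
\end{array}$$
A commutator is \emph{inner} to the trap if two of its lines cross there.
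\end{definition}

\begin{proposition}\label{prop:trap}
If a $k$-pseudotriangulation $\Lambda$ has no contact at the inner commutators of a trap, then the center $p$ is settled in $\Lambda$, with respect to $t_2$ and $t_3$.
\end{proposition}

\begin{proof}
Over $[t_1,t_2]$, all commutators which touch a line of the trap are inner, and are thus crossings of $\Lambda$. Hence each line of the trap carries a single pseudoline over this range. The same is true over $[t_3,t_4]$.

Let $b_-,b_+$ be the positions immediately below and above $K$ at $t_2$, and let $b'_-,b'_+$ be those at $t_3$. By inclusion and exclusion in Definition~\ref{def:defect}, the number of pseudolines which run along lines of $K$ both at $t_2$ and at $t_3$ is
$$|K|+\delta_\Lambda(b_-,b'_-)+\delta_\Lambda(b_+,b'_+)-\delta_\Lambda(b_-,b'_+)-\delta_\Lambda(b_+,b'_-).$$
This is at least $|K|-2k=1$ by Proposition~\ref{prop:defect}. Let $z_K$ be such a pseudoline. It runs along lines of $K$ at all four abscissas. Define $z_L$, $z_{K'}$ and $z_{L'}$ in the same way.

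Let $z$ be the pseudoline which runs along $p$ over $[t_1,t_2]$. It crosses $z_K$, $z_L$, $z_{K'}$ and $z_{L'}$ in this range. After $t_2$, it therefore stays below $z_K$ and $z_L$, and above $z_{K'}$ and $z_{L'}$. At $t_3$, it lies between $z_{K'}$ and $z_K$, so it runs along a line $q\in K'\cup\{p\}\cup K$. At $t_4$, it still runs along $q$ and lies between $z_{L'}$ and $z_L$, so that $q\in L'\cup\{p\}\cup L$. Thus $q=p$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{theo:lower}
Let $n\ge2k+2$, and set $n_0 := n-2k-1$ and $g := 8k+5$. There is a generic set $\cP$ of $n$ points in the plane such that the diameter of $G(\cN_\cP^k)$ is at least
$$\frac{n_0\,\lfloor\log_g n_0\rfloor}{2g}.$$
\end{theorem}

\begin{proof}
We construct in turn one trap, many traps, and two distant arrangements.

\medskip
\noindent\textsc{One trap.}
Let $\cQ$ consist of the origin $p$ and of four sets $K,L,K',L'$ of $2k+1$ points, close to $(-2,1)$, $(-1,2)$, $(2,-1)$ and $(1,-2)$ respectively. We choose all abscissas distinct and all ordinates distinct. Fix $C>1$ such that all slopes spanned by $\cQ$ have absolute value strictly between $1/C$ and $C$. The duals of the points of $\cQ$ are ordered by increasing $x$ at $t=-C$, by increasing $y$ at $t=\pm1/C$, and by decreasing $x$ at $t=C$. These are the orders of Definition~\ref{def:trap}.

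\medskip
\noindent\textsc{Many traps.}
Let $S := \lfloor\log_g n_0\rfloor+1$, and let $R$ be a large number. To a word $a=(a_1,\dots,a_S)\in\cQ^S$, we associate the point
$$\Big(\sum_{s=1}^S R^{s}\,x(a_s),\ \sum_{s=1}^S R^{-Ss}\,y(a_s)\Big).$$
A \emph{fiber} of direction $s$ is a set of $g$ words which agree outside their $s$\textsuperscript{th} letter. Its points form a copy of $\cQ$, translated and stretched along the axes, in which all slopes are multiplied by $\sigma_s := R^{-(S+1)s}$. We equip this fiber with the abscissas
$$t_1=-C\sigma_s,\qquad t_2=-\sigma_s/C,\qquad t_3=\sigma_s/C,\qquad t_4=C\sigma_s,$$
at which its lines appear in the required orders.

We check that no other line interferes, as $R$ tends to infinity. Consider a word of the fiber and another word, and let $i\le j$ be the first and the last index where they differ. For $\sigma_s/C\le|t|\le C\sigma_s$, the vertical distance between their duals is $|\Delta y-t\,\Delta x|$, where
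$$|\Delta y|=\Theta(R^{-Si}) \qquad\text{and}\qquad |t\,\Delta x|=\Theta(R^{-Ss+j-s}).$$
If both words are in the fiber, then $i=j=s$ and this distance is $O(R^{-Ss})$. Otherwise $i<s$ or $j>s$, so one of the two exponents is at least $-Ss+1$. The two exponents are then distinct, since $S(s-i)=j-s$ and $|j-s|<S$ force $i=j=s$. The distance is thus $\Omega(R^{-Ss+1})$. For $R$ large, the lines of each fiber therefore occupy fixed consecutive levels over its ranges $[t_1,t_2]$ and $[t_3,t_4]$.

Let $u := \lfloor n_0/g^{S-1}\rfloor$, so that $1\le u<g$ and $ug^{S-1}\ge n_0/2$. Keep a set $\cP_0$ of $n_0$ of our points, including all those whose last letter belongs to a fixed set of $u$ letters. The number of fibers contained in $\cP_0$ is at least
$$(S-1)\,u\,g^{S-2}\ge\frac{(S-1)\,n_0}{2g},$$
which is the bound of the statement. Two fibers share at most one point.

We add $2k+1$ points to $\cP_0$. The first one is $e := (E,0)$, where $E>|x|+|y|$ for all $(x,y)\in\cP_0$. We take $E$ so large that all slopes between $e$ and $\cP_0$ have absolute value less than $\sigma_S/C$. The dual of $e$ then crosses all lines of $\cP_0$ between the abscissas $t_2$ and $t_3$ of every fiber, and lies above or below all of them outside this range. Next, choose $T>0$ larger than all slopes spanned by $\cP_0\cup\{e\}$ and than all abscissas $t_4$. The last $2k$ points are $\pm i\lambda\,(1,T+1)$ for $i\in[k]$. Their duals are $t\mapsto\pm i\lambda(T+1-t)$. For $\lambda$ large, they are the $k$ highest and the $k$ lowest lines at all abscissas $t\le T$. Observe that $e$ is the only maximizer of $(T+1)x-y$, so it is a vertex of the convex hull.

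All these conditions survive a small perturbation, which yields a generic set $\cP$ of $n$ points. Up to the abscissa $T$, the levels of $\cN_\cP^k$ carry exactly the lines of $\cP_0\cup\{e\}$. Each fiber contained in $\cP_0$ is a trap, and no commutator is inner to two of these traps.

\medskip
\noindent\textsc{Two distant arrangements.}
Declare the commutators of $\cN_\cP^k$ to be crossings before $T$ and contacts after $T$. Since all lines of $\cP_0\cup\{e\}$ cross each other before $T$, this defines a $k$-pseudotriangulation $\Lambda$, whose pseudolines coincide with these lines up to $T$. Hence $\Lambda$ has no contact inner to a trap, and $\delta_\Lambda(p)=0$ for the center $p$ of each trap.

The segments from $e$ to the points of $\cP_0$ are pointed and crossing-free, since $e$ is a vertex of the convex hull. Extend them to a pointed pseudotriangulation of $\cP$. Its internal edges are the contacts of an arrangement supported by $\cN_\cP^1$. Delete these contacts and erase $k-1$ further levels at the top and at the bottom. The resulting network is sorting, as observed after Lemma~\ref{lem:oneLevel}. Restoring the deleted commutators of $\cN_\cP^k$ as contacts, we obtain a $k$-pseudotriangulation $\Lambda'$ with a contact at the commutator $\{p,e\}$ for all $p\in\cP_0$.

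Consider a flip sequence from $\Lambda$ to $\Lambda'$, and one of our traps, with center $p$. Assume that no arrangement of the sequence has a contact inner to this trap. By Proposition~\ref{prop:trap}, $p$ is settled in all of them. Lemma~\ref{lem:invariant} then gives $\delta_{\Lambda'}(p)=\delta_\Lambda(p)=0$, whereas Lemma~\ref{lem:positive} gives $\delta_{\Lambda'}(p)\ge1$. Consequently, for each trap, some flip of the sequence creates a contact inner to it. Since a flip creates only one contact, there are at least as many flips as traps.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\subsection{Towards the dependence on $k$?}

Theorems~\ref{theo:upper} and~\ref{theo:lower} answer Question~\ref{qu:diameter} for each fixed $k$. They do not determine the diameter when $k$ grows with $n$: the coefficient of $n\log n$ is of order $k^2$ in the upper bound, and of order $1/(k\log k)$ in the lower bound.

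In the proof of Theorem~\ref{theo:upper}, one factor $k$ is the size of a barrier. The other one comes from Lemma~\ref{lem:push}, which bounds the cost of a push by the number of contacts. If a pseudoline could always be pushed among $I$ with $O(|I|)$ flips, the same proof would give a positive answer to the following question.

\begin{question}
Is the diameter of $G(\cN^k)$ at most $c\,kn\log(n/k)$ for some absolute constant $c$?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{AABK03}

\bibitem[AAB+16]{Ackerman}
E.~Ackerman, M.~M. Allen, G.~Barequet, M.~L\"offler, J.~Mermelstein, D.~L. Souvaine, and C.~D. T\'oth.
The flip diameter of rectangulations and convex subdivisions.
\emph{Discrete Math. Theor. Comput. Sci.}, 18(3), 2016.

\bibitem[AABK03]{AABK}
O.~Aichholzer, F.~Aurenhammer, P.~Brass, and H.~Krasser.
Pseudotriangulations from surfaces and a novel type of edge flip.
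\emph{SIAM J. Comput.}, 32(6):1621--1653, 2003.

\bibitem[Ber04]{Bereg}
S.~Bereg.
Transforming pseudo-triangulations.
\emph{Inform. Process. Lett.}, 90(3):141--145, 2004.

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti.
\emph{Combinatorics of Coxeter groups}.
Graduate Texts in Mathematics~231. Springer, 2005.

\bibitem[BMN03]{BMN}
J.~Bonin, A.~de~Mier, and M.~Noy.
Lattice path matroids: enumerative aspects and Tutte polynomials.
\emph{J. Combin. Theory Ser. A}, 104(1):63--94, 2003.

\bibitem[Knu73]{Knuth}
D.~E. Knuth.
\emph{The art of computer programming. Volume 3: Sorting and searching}.
Addison-Wesley, 1973.

\bibitem[Nak00]{Nakamigawa}
T.~Nakamigawa.
A generalization of diagonal flips in a convex polygon.
\emph{Theoret. Comput. Sci.}, 235(2):271--282, 2000.

\bibitem[PPR23]{PPR}
A.~Padrol, V.~Pilaud, and J.~Ritter.
Shard polytopes.
\emph{Int. Math. Res. Not.}, 2023. arXiv:2007.01008.

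\bibitem[PP12]{PP}
V.~Pilaud and M.~Pocchiola.
Multitriangulations, pseudotriangulations and primitive sorting networks.
\emph{Discrete Comput. Geom.}, 48(1):142--191, 2012. arXiv:1009.5344.

\bibitem[PS12]{PS}
V.~Pilaud and F.~Santos.
The brick polytope of a sorting network.
\emph{European J. Combin.}, 33(4):632--662, 2012. arXiv:1103.2731.

\bibitem[Pou14]{Pournin}
L.~Pournin.
The diameter of associahedra.
\emph{Adv. Math.}, 259:13--42, 2014.

\bibitem[RSS08]{RSS}
G.~Rote, F.~Santos, and I.~Streinu.
Pseudo-triangulations --- a survey.
In \emph{Surveys on discrete and computational geometry}, Contemp. Math.~453, pages 343--410. Amer. Math. Soc., 2008.

\bibitem[STT88]{STT}
D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
\emph{J. Amer. Math. Soc.}, 1(3):647--681, 1988.

\bibitem[Wil89]{Wilber}
R.~Wilber.
Lower bounds for accessing binary search trees with rotations.
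\emph{SIAM J. Comput.}, 18(1):56--67, 1989.

\end{thebibliography}

\end{document}
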